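\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\qed}{{\bf q.e.d.}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\title{Sharp bounds on the relaxation of nonlinear spacecraft thermal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a lumped-parameter thermal model of a spacecraft, with
conductive and radiative couplings, forgets its initial temperatures. The rate
is compared with the lowest eigenvalue $\lambda$ of the customary linear model
built with radiative conductances. Firstly, for constant heat inputs, every
solution tends to the steady state, and the slowest relaxation rate $\mu$
satisfies $4\lambda/7\le\mu\le16\lambda$. This holds for any number of nodes,
any couplings and any spread of temperatures, and both constants are optimal.
Secondly, for periodic inputs, the limit cycle attracts at a rate that is at
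least a fraction of the orbital mean of $\lambda$. The fraction depends only on
the ratio of the extreme temperatures, provided that this ratio is below
$\exp[\arccos(-1/3)/\sqrt2]=3.861\ldots$ For arbitrary ratios, we obtain a
bound that deteriorates only polynomially as the model is refined. Finally, we
show that the value $3.861\ldots$ is the exact threshold for models that may
also contain fluid loops.
\end{abstract}

\section{Introduction}

Temperature predictions for spacecraft rely on networks of isothermal nodes
that exchange heat by conduction and radiation. Besides the final thermal state
of a network, one needs the time taken to reach it. This time fixes the number
of orbits that a simulation must cover and the length of a thermal balance
test \cite{Colizzi}. Since detailed models have thousands of nodes, an estimate
of it should remain meaningful when the number $N$ of nodes is large.

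The nonlinear theory of these networks has been developed by Gaite \cite{Gaite},
following work on the steady-state equations \cite{Milman} and on the one-node
model \cite{one-node}. His main theorem states that the $N$-node model has a
unique steady state, which is locally stable. He also obtains a limit cycle for
small periodic driving, and he leaves open the questions of global stability
and of large driving. At a qualitative level, both questions can be answered
with the theory of compartmental and contractive systems
\cite{Maeda,Sandberg,Jacquez,Russo}, as we recall below. However, the usual
estimates of that theory bound the Jacobian matrix uniformly over a range of
temperatures, in a fixed norm. We shall see that such estimates can be
exponentially small in $N$, however narrow the range.

In engineering practice, the radiative couplings are often replaced with
effective conductances \cite{Perez}. The result is a symmetric eigenvalue
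problem, whose lowest eigenvalue $\lambda$ is easy to compute or to bound.
Gaite and Fern\'andez-Rico \cite[Sect.~II\,B]{GFR} stress that this procedure
is heuristic, and they justify it when the antisymmetric part of the Jacobian
matrix is a small perturbation. We are not aware of any general relation
between $\lambda$ and the true relaxation rate $\mu$.

Our aim is to establish that relation. For constant inputs we prove
$4\lambda/7\le\mu\le16\lambda$, with optimal constants. For variable inputs we
construct a Lyapunov function that yields rates independent of $N$, up to an
explicit critical temperature ratio. Both results exploit a physical fact that
uniform estimates of the Jacobian matrix ignore, namely, that heat inputs are
never negative.

Two of our tools are borrowed. Geometric means of positive supersolutions are
familiar in the theory of Hardy inequalities \cite{DFP}. Here they serve to
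pass between two different operators. Measuring perturbations in a norm that
depends on the state is the method of differential Lyapunov functions
\cite{LS,FS}. Its closest precedent for our purposes is the family of
contractions found by Chmaycem, Jazar and Monneau \cite{CJM} for the equation
$u_t=\Delta u^m$. That family requires $m<2$, whereas radiation corresponds to
$m=4$.

We begin in Sect.~\ref{two} with two inequalities for a single pair of nodes.
In Sect.~\ref{many}, we turn to the many-node model, recall why it is globally
stable, and derive the sharp bounds for constant inputs. The driven model is
studied in Sect.~\ref{driven}. We end with a discussion of the results and of
what they leave open.

\section{Heat exchange between two nodes}
\label{two}

Consider two nodes with temperatures $T_1,T_2>0$, conductive coupling $K\ge0$
and radiative coupling $R\ge0$. The heat flow from the first to the second is
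\begin{equation}\label{G}
K(T_1-T_2)+R(T_1^4-T_2^4)=G\,(T_1-T_2),\qquad
G=K+R(T_1+T_2)(T_1^2+T_2^2).
\end{equation}
The effective conductance $G$ is symmetric in the two nodes. In contrast, the
response of the flow to a change of $T_1$ is $D=K+4RT_1^3$.

\subsection{Effective conductance and actual response}

The ratio $D/G$ can be arbitrarily small, so the two quantities cannot be
compared directly. The following inequalities take the place of a direct
comparison.

\head{Lemma 1} Let $y=T_2/T_1$. For every $x>0$,
\begin{align}
D\,(1-x^{4/7}y^{3/7})&\ge \tfrac47\,G\,(1-x)+\tfrac37\,G\,(1-y),\label{in1}\\
G\,(1-x^{1/16}y^{3/8})&\ge \tfrac1{16}\,D\,(1-x)+\tfrac38\,G\,(1-y).\label{in2}
\end{align}

\head{Proof} Both inequalities are linear in $(K,R)$. For $R=0$, they are cases
of the inequality between weighted arithmetic and geometric means. For $K=0$,
we divide by $RT_1^3$, which amounts to setting $D=4$ and
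$G=s=1+y+y^2+y^3$. The inequalities become
\begin{equation}\label{red}
4sx+P_1\ge28\,x^{4/7}y^{3/7},\qquad 4x+P_2\ge16\,s\,x^{1/16}y^{3/8},
\end{equation}
where
$$
P_1=21-4y-4y^2-4y^3+3y^4,\qquad P_2=6+16y+16y^2+16y^3+6y^4 .
$$
Let $\Pi=(y-1)^3(3+4y+3y^2)^2$. Expanding the products, one verifies that
$$
3ysP_1'+(4ys'-3s)P_1=7\,\Pi,\qquad 15ysP_2'-(16ys'+6s)P_2=4\,\Pi .
$$
Hence, the derivatives of $s^{4/3}P_1/y$ and of $P_2^{15}/(s^{16}y^6)$ have the
sign of $y-1$. Both functions are therefore minimal at $y=1$, where $s=4$,
$P_1=12$ and $P_2=60$. It follows that $P_1>0$ and
$$
s^4(P_1/3)^3\ge4^7y^3,\qquad 4\,(P_2/15)^{15}\ge s^{16}y^6 .
$$
On the other hand, the inequality of the means, with seven and sixteen terms,
gives
$$
4sx+P_1\ge7\left[(sx)^4(P_1/3)^3\right]^{1/7},\qquad
4x+P_2\ge16\left[4x\,(P_2/15)^{15}\right]^{1/16}.
$$
The last two displays imply (\ref{red}), \qed

\subsection{Dissipation of a weighted perturbation}

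When the temperatures vary with time, we must follow a temperature $T$ and its
infinitesimal perturbation $w$ together. We measure a perturbation $w>0$ by
\begin{equation}\label{Psi}
\Psi(T,w)=w^p\,h(T)^{1-p},
\end{equation}
where $p>0$, $p\ne1$, and $h$ is a positive $C^2$ function on an interval
$[a,b]$ with $a>0$. Denoting derivatives by subscripts, we define
$\nu=Th_T/h$ and $\beta=-T^2h_{TT}/h$. Given $0<\gamma<1$, we call $h$
{\em admissible} if, throughout $[a,b]$,
\begin{equation}\label{adm}
\nu\ge0,\qquad
\beta\ge\beta_0(\nu):=\frac{\gamma\nu^2/p+(9p/4-3\gamma\nu)^+}{1-\gamma}\,.
\end{equation}
Here and below, $x^\pm=\max(\pm x,0)$. For a function $f(T,w)$, we write
$\Delta f=f(T_1,w_1)-f(T_2,w_2)$.

\head{Lemma 2} Let $h$ be admissible, $T_1,T_2\in[a,b]$ and $w_1,w_2>0$. Then
$$
{\cal E}=\left[K\Delta T+R\,\Delta(T^4)\right]\Delta\Psi_T+
\left[K\Delta w+R\,\Delta(4T^3w)\right]\Delta\Psi_w
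$$
satisfies
\begin{equation}\label{diss}
\frac{\cal E}{p-1}\ge\frac{4\gamma}{p}\,G\left(\Delta\sqrt\Psi\right)^2 .
\end{equation}

\head{Proof} By linearity, it suffices to treat the flow $\Delta(T^m)$ for
$m=1$ and $m=4$. Join $(T_2,w_2)$ to $(T_1,w_1)$ by the path on which $T^m$ and
$mT^{m-1}w$ are affine functions of a parameter $\sigma\in[0,1]$. This path
stays in $[a,b]\times(0,\infty)$. With a prime for $d/d\sigma$,
$$
{\cal E}=\int_0^1\left[(T^m)'\,(\Psi_T)'+(mT^{m-1}w)'\,(\Psi_w)'\right]d\sigma .
$$
Put $r=w/h$, $\xi=r'/r$ and $\zeta=T'/T$. Since $\Psi_T=(1-p)r^ph_T$ and
$\Psi_w=p\,r^{p-1}$, we have
\begin{align*}
(T^m)'&=mT^m\zeta, &
(\Psi_T)'&=(p-1)\,(\beta\zeta-p\nu\xi)\,\Psi/T,\\
(mT^{m-1}w)'&=mT^{m-1}w\left[\xi+(m-1+\nu)\zeta\right], &
(\Psi_w)'&=(p-1)\,p\,\xi\,\Psi/w .
\end{align*}
The terms with $\nu$ cancel, leaving
$$
\frac{\cal E}{p-1}=\int_0^1mT^{m-1}\,\Psi
\left[p\,\xi^2+(m-1)\,p\,\xi\zeta+\beta\zeta^2\right]d\sigma .
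$$
Computing a discriminant, we find that the bracket is at least
$(\gamma/p)(p\xi+\nu\zeta)^2$ whenever
$$
(1-\gamma)\beta\ge\gamma\nu^2/p+(m-1)^2p/4-(m-1)\gamma\nu .
$$
Condition (\ref{adm}) ensures this for both values of $m$. Furthermore,
$(\sqrt\Psi)'=\sqrt\Psi\,(p\xi+\nu\zeta)/2$. Therefore, by the Cauchy--Schwarz
inequality,
$$
\frac{\cal E}{p-1}\ge\frac{4\gamma}p\int_0^1mT^{m-1}
\left[(\sqrt\Psi)'\right]^2d\sigma\ge
\frac{4\gamma}p\left(\Delta\sqrt\Psi\right)^2
\left(\int_0^1\frac{d\sigma}{mT^{m-1}}\right)^{-1}.
$$
As $T'=\Delta(T^m)/(mT^{m-1})$, the last factor equals $\Delta(T^m)/\Delta T$
(or $mT_1^{m-1}$ if $T_1=T_2$). This is the effective conductance, \qed

\medskip
For $p>1$, the case $R=0$ says that the gradient of $\Psi$ is monotone, so
$\Psi$ is convex.

\section{Relaxation of a many-node model}
\label{many}

The heat balance of $N$ nodes with capacities $C_i>0$ is \cite{Gaite}
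\begin{equation}\label{ODE}
C_i\dot T_i=q_i(t)-\Phi_i(T),\qquad
\Phi_i(T)=\sum_j\left[K_{ij}(T_i-T_j)+R_{ij}(T_i^4-T_j^4)\right]+R_iT_i^4 .
\end{equation}
The couplings $K_{ij}$ and $R_{ij}$ are symmetric and non-negative, and
together they connect all the nodes. The emission coefficients $R_i\ge0$ do not
all vanish. The inputs $q_i(t)\ge0$ are bounded, piecewise continuous and of
period $\tau$, and their sum has positive mean. Constant inputs are a special
case. We denote the mean over a period by $\langle\cdot\rangle$, and we write
$C={\rm diag}(C_i)$ and $\|w\|_p=(\sum_iC_i|w_i|^p)^{1/p}$.

An infinitesimal perturbation of a solution obeys
\begin{equation}\label{var}
C\dot w=-A(T)\,w,
\end{equation}
where $A=\partial\Phi/\partial T$, so that the Jacobian matrix is $-C^{-1}A$.
The transpose of $A$ and the symmetric matrix $B$ of the conductance model
\cite[Eq.~(14)]{GFR} are given by
\begin{align}
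(A^tv)_i&=\sum_j(K_{ij}+4R_{ij}T_i^3)(v_i-v_j)+4R_iT_i^3v_i,\label{At}\\
(Bu)_i&=\sum_jG_{ij}(u_i-u_j)+4R_iT_i^3u_i,\label{B}
\end{align}
with $G_{ij}$ as in Eq.~(\ref{G}). For positive $T$, both are irreducible
nonsingular $M$-matrices \cite{Gaite,BP}. By the Perron--Frobenius theorem, the
eigenvalue of least modulus of $C^{-1}A$ is positive, has the least real part,
and has positive left and right eigenvectors. We call it $\mu(T)$. The
corresponding eigenvalue of $C^{-1}B$ is
\begin{equation}\label{Ray}
\lambda(T)=\min_{u\ne0}
\frac{\sum_{i<j}G_{ij}(u_i-u_j)^2+4\sum_iR_iT_i^3u_i^2}{\sum_iC_iu_i^2}\,.
\end{equation}
It is nondecreasing in every temperature. Thus, if all $T_i\ge a$, then
$\lambda(T)\ge\lambda_a:=\lambda(a,\ldots,a)$.

We shall use the standard {\em test-vector rule}: if $v\ge0$ is nonzero and
$A^tv\ge c\,Cv$, then $\mu(T)\ge c$. It follows by taking the scalar product
with the positive eigenvector of $C^{-1}A$. The rule also holds with both
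inequalities reversed, and for $B$ and $\lambda$.

\subsection{Global stability}

The next statement is an application of known arguments for compartmental
systems \cite{Maeda,Sandberg,Jacquez,Russo}. We include it because it makes our
rate estimates valid for every initial state.

\head{Proposition} Eqs.~(\ref{ODE}) have a unique non-negative solution
$T^*(t)$ of period $\tau$. It is positive, and every solution with $T(0)\ge0$
converges to it exponentially.

\head{Proof} The non-negative orthant is invariant. The difference $d$ of two
solutions $T$ and $\tilde T$ obeys Eq.~(\ref{var}) with each $4T_i^3$ replaced
by $z_i=(T_i+\tilde T_i)(T_i^2+\tilde T_i^2)$. The resulting matrix has
non-positive off-diagonal elements and column sums $R_iz_i\ge0$. Therefore, the
evolution matrix of the vector $Cd$ is non-negative, with column sums at most
one. In particular, $\|d\|_1$ does not increase, and solutions depend
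monotonically on their initial values and on the inputs.

Replace each $q_i$ with its supremum $\bar q_i$. The solution that starts at
zero is then nondecreasing, so $\Phi_i\le\bar q_i$ along it. Add these
inequalities over the nodes that are hotter than any given level. The internal
exchanges cancel, and the remaining terms are non-negative. Hence, every
emission $R_iT_i^4$ and every flow between two nodes is at most
$\sum_i\bar q_i$. This bounds the temperature of an emitting node and then,
link by link, all the temperatures.

By comparison, the solution of the original equations that starts at zero is
bounded. Its values at the multiples of $\tau$ are nondecreasing, so they
converge to the initial value of a periodic solution $T^*$. A positive
temperature stays positive and makes those of its neighbors positive, so
$T^*>0$. Any other solution is bounded, because $\|T-T^*\|_1$ does not
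increase. For the pair $T,T^*$, the $z_i$ thus lie between two positive
constants. Each node is joined to an emitting node by links with rates bounded
below, so the column sums of the evolution matrix over any period are at most
$1-\epsilon$, for some fixed $\epsilon>0$. This gives convergence and
uniqueness, \qed

\medskip
Thus, $\|T-T^*\|_1$ is a global Lyapunov function, and no amplitude of the
driving produces chaos.\footnote{Ref.~\cite{Gaite} reports an apparent
instability of its Example~1 when the external inputs are multiplied by about
190. The peak input then corresponds to a non-dimensional temperature near
$3.29$, where the fast eigenvalue is about $-290$. Its product with the quoted
step, $1/100$, lies just outside the stability interval $(-2.79,0)$ of the
classical Runge--Kutta method. This suggests a numerical origin.}

The evolution matrix of Eq.~(\ref{var}) over one period of $T^*$ is positive.
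We write its spectral radius as $e^{-\mu\tau}$ and call $\mu>0$ the {\em
relaxation rate}. By Perron's theorem, there is a positive solution with
\begin{equation}\label{Floq}
w(t+\tau)=e^{-\mu\tau}w(t).
\end{equation}
Since $z_i-4(T_i^*)^3\to0$, Gronwall's inequality shows that every solution of
Eqs.~(\ref{ODE}) with $T(0)\ge0$ fulfills
\begin{equation}\label{asym}
\limsup_{t\to\infty}\,t^{-1}\log\|T(t)-T^*(t)\|_1\le-\mu .
\end{equation}
For constant inputs, $T^*$ is constant, by uniqueness, and $\mu=\mu(T^*)$.

\subsection{Example: a chain with an exponentially slow Jacobian matrix}
\label{chain}

The preceding proof gives no useful bound on $\mu$, and this defect is shared
by any uniform estimate of the Jacobian matrix. Take a chain with an even
number $N$ of nodes of unit capacity. Let the links $(2k-1,2k)$ be purely
radiative and the links $(2k,2k+1)$ purely conductive. Only node 1 emits and
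receives heat, with $R_1a^4\le q_1\le R_1b^4$, so that the cube $[a,b]^N$ is
invariant. Put $\rho=b/a>1$, and consider the point $T$ at which the odd nodes
have temperature $b$ and the even nodes $a$. Choose the couplings so that, at
this point, $4R_1b^3=1$ and every link has $G=1$.

The Cauchy--Schwarz inequality gives $u_i^2\le N\,u\cdot Bu$, whence
$\lambda(T)\ge N^{-2}$. On the other hand, the vector with
$w_i=\rho^{3\lfloor i/2\rfloor}$ satisfies $Aw=(1,0,\ldots,0)$. By
Eq.~(\ref{At}), the positive eigenvector $v$ of $A^t$ attains its minimum at
node 1. Hence, $v_1=\mu(T)\,v\cdot w\ge\mu(T)\,v_1w_N$, that is,
$$
\mu(T)\le\rho^{-3N/2}.
$$
No contraction rate that holds throughout the cube in a fixed norm can exceed
this number. However, this point is not a steady state for any non-negative
inputs, because heat would have to be extracted from the even nodes.

\subsection{Constant inputs: bounds on the slowest mode}
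\label{const}

At a steady state, that pathology is impossible.

\head{Theorem 1} For every model (\ref{ODE}) with constant inputs,
\begin{equation}\label{main}
\frac47\,\lambda(T^*)\le\mu\le16\,\lambda(T^*).
\end{equation}
Neither constant can be improved.

\head{Proof of the inequalities} We omit the asterisk. The steady-state
equations say that
\begin{equation}\label{ss}
\sum_jG_{ij}\left(1-\frac{T_j}{T_i}\right)=\frac{q_i}{T_i}-R_iT_i^3 .
\end{equation}
Let $u>0$ solve $Bu=\lambda Cu$, and put $v_i=u_i^{4/7}T_i^{3/7}$. Apply
(\ref{in1}) to each term of Eq.~(\ref{At}), with $x=u_j/u_i$ and $y=T_j/T_i$.
Using Eqs.~(\ref{B}) and (\ref{ss}), we obtain
\begin{align*}
\frac{(A^tv)_i}{v_i}&\ge\frac47\left(\lambda C_i-4R_iT_i^3\right)
+\frac37\left(\frac{q_i}{T_i}-R_iT_i^3\right)+4R_iT_i^3\\
&=\frac47\,\lambda C_i+\frac37\,\frac{q_i}{T_i}+\frac97\,R_iT_i^3
\;\ge\;\frac47\,\lambda C_i\,.
\end{align*}
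The test-vector rule gives $\mu\ge4\lambda/7$.

Conversely, let $v>0$ solve $A^tv=\mu Cv$, and put $u_i=v_i^{1/16}T_i^{3/8}$.
Inequality (\ref{in2}), with $x=v_j/v_i$, yields
$$
\frac{(Bu)_i}{u_i}\ge\frac1{16}\left(\mu C_i-4R_iT_i^3\right)
+\frac38\left(\frac{q_i}{T_i}-R_iT_i^3\right)+4R_iT_i^3
\ge\frac1{16}\,\mu C_i\,.
$$
Hence, $\lambda\ge\mu/16$, \qed

\subsection{Examples that approach the bounds}
\label{sharp}

To prove the optimality of the constants, we need models with a prescribed
steady state. Fix a positive vector $T$ and divide the nodes into {\em inner}
and {\em outer} ones. Suppose that $R_i=0$ and $\Phi_i(T)\ge0$ at the inner
nodes, and give the outer nodes a common emission coefficient $R_{\rm o}$. For
large $R_{\rm o}$, the inputs $q=\Phi(T)$ are non-negative, and $T$ is their
steady state. Now divide the characteristic polynomial of $C^{-1}A$ by one
factor $R_{\rm o}$ per outer node. As $R_{\rm o}\to\infty$, it tends to a
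nonzero multiple of the characteristic polynomial of the inner diagonal block.
The same holds for $C^{-1}B$. Therefore, $\mu$ and $\lambda$ tend to the lowest
eigenvalues of the inner blocks, and it suffices to compute these.

Take a square lattice of nodes $(j,k)$, with $0\le j,k\le M+1$, whose perimeter
consists of the outer nodes. In arbitrary units, let
$$
T_{(j,k)}=e^{\delta(j+k)},\qquad C_{(j,k)}=e^{\delta(-2j+\alpha k)},
$$
with $\delta>0$. Neighbors in the $j$ direction are linked by conduction alone,
with $G=g\sqrt{CC'}$, where $C$ and $C'$ are their capacities and $g>0$.
Neighbors in the $k$ direction are linked by radiation alone, with
$G=\sqrt{CC'}$. At each inner node,
$$
\frac{\Phi_i}{C_iT_i}=2g(\cosh\delta-1)+2\cosh\frac{\alpha\delta}2
-2\cosh\frac{(\alpha+2)\delta}2=(g-1-\alpha)\,\delta^2+O(\delta^4).
$$
Thus, the construction applies when $g>1+\alpha$ and $\delta$ is small.

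The inner blocks of $C^{-1}B$ and $C^{-1}A^t$ are sums of two operators, one
for each direction, of the form $c_+(v_l-v_{l+1})+c_-(v_l-v_{l-1})$ with zero
end values. The lowest eigenvalue of such an operator is
$$
c_++c_--2\sqrt{c_+c_-}\,\cos\frac\pi{M+1}\;\longrightarrow\;
\left(\sqrt{c_+}-\sqrt{c_-}\right)^2\qquad(M\to\infty).
$$
In the $j$ direction, $c_\pm=ge^{\mp\delta}$ for both matrices. In the $k$
direction, $c_\pm=e^{\pm\alpha\delta/2}$ for $B$. For $A^t$, these values are
multiplied by $4/(1+y+y^2+y^3)$ with $y=e^{\pm\delta}$, which gives
$$
c_\pm=\frac{e^{\pm(\alpha-3)\delta/2}}{\cosh(\delta/2)\cosh\delta}\,.
$$
Letting $R_{\rm o}\to\infty$, then $M\to\infty$, and then $\delta\to0$, we find
$$
\frac\mu\lambda\longrightarrow\frac{4g+(\alpha-3)^2}{4g+\alpha^2}\,.
$$
For $\alpha=5$ and $g\downarrow6$, this tends to $28/49=4/7$. For $\alpha=-1$
and $g\downarrow0$, it tends to $16$. This completes the proof of Theorem~1.

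\section{Relaxation of the driven model}
\label{driven}

With variable inputs, Eq.~(\ref{ss}) is no longer available, and we use Lemma~2
instead. Let $T(t)$ be a solution in $[a,b]^N$, let $w(t)$ be a positive
solution of Eq.~(\ref{var}) along it, and let $h$ be admissible. Define
$\Psi_i=\Psi(T_i,w_i)$, $\nu_i=\nu(T_i)$ and $S=\sum_iC_i\Psi_i$. Since
$\Psi_T=-(p-1)\nu\Psi/T$ and $\Psi_w=p\Psi/w$,
$$
\frac{\dot S}{p-1}=-\sum_i\frac{q_i\nu_i\Psi_i}{T_i}
-\sum_{i<j}\frac{{\cal E}_{ij}}{p-1}
+\sum_i\left(\nu_i-\frac{4p}{p-1}\right)R_iT_i^3\Psi_i\,,
$$
where ${\cal E}_{ij}$ is the quantity of Lemma~2 for the pair $i,j$. The inputs
contribute a non-positive term, whatever their time dependence. We drop it,
apply (\ref{diss}), and use Eq.~(\ref{Ray}) with $u_i=\sqrt{\Psi_i}$. The
result is
\begin{equation}\label{master}
\frac{\dot S}{p-1}\le-\frac{4\gamma}p\,\lambda(T)\,S
+\sum_i\left(\nu_i+\frac{16\gamma}p-\frac{4p}{p-1}\right)R_iT_i^3\Psi_i\,.
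\end{equation}

\subsection{Rates independent of the number of nodes}

For $p>1$, inequality (\ref{master}) makes $S$ a Lyapunov function if an
admissible $h$ exists and the last sum is not positive. This restricts the
temperature ratio to lie below
\begin{equation}\label{crit}
\rho_*=\exp\int_0^\infty\frac{d\nu}{\nu^2-\nu+9/4}
=\exp\frac{\arccos(-1/3)}{\sqrt2}=3.861\ldots
\end{equation}

\head{Theorem 2} For each $1<\rho<\rho_*$, there are $p>1$ and $\kappa>0$,
depending only on $\rho$, with the following property. Along any solution of
Eqs.~(\ref{ODE}) that stays in a cube $[a,\rho a]^N$, every solution of
Eq.~(\ref{var}) satisfies
\begin{equation}\label{lin}
\|w(t)\|_p\le\rho^4\exp\left[-\kappa\int_0^t\lambda(T(t'))\,dt'\right]
\|w(0)\|_p\,.
\end{equation}
In particular, $\mu\ge\kappa\,\langle\lambda(T^*)\rangle$ if the limit cycle
lies in the cube. Moreover, if all the solutions that start on the segment from
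$T(0)$ to $\tilde T(0)$ stay in the cube, then
\begin{equation}\label{nonlin}
\|T(t)-\tilde T(t)\|_p\le\rho^4\,e^{-\kappa\lambda_at}\,
\|T(0)-\tilde T(0)\|_p\,,\qquad t\ge0 .
\end{equation}
For $\rho\le2$, one can take $p=3/2$ and $\kappa=2/5$.

\head{Proof} For $p>1$ and $0<\gamma<1$, define
$$
\kappa=\frac{4\gamma(p-1)}{p^2}<1,\qquad
\bar\nu=\frac{4p}{p-1}-\frac{16\gamma}p=\frac{4p(1-\kappa)}{p-1},\qquad
L=\int_0^{\bar\nu}\frac{d\nu}{\nu^2-\nu+\beta_0(\nu)}\,.
$$
From (\ref{adm}), $(1-\gamma)(\beta_0-9p/4)\ge(\gamma/p)(\nu-3p/2)^2\ge0$. So
the denominator in $L$ is at least $\nu^2-\nu+9/4>0$. As $p\downarrow1$ and
$\gamma\downarrow0$, we have $\bar\nu\to\infty$ and $\beta_0\to9/4$, and
dominated convergence gives $L\to\log\rho_*$. We can therefore fix $p$ and
$\gamma$ such that $L\ge\log\rho$.

Put $b=\rho a$ and solve
$$
T\,\frac{d\nu}{dT}=-\left[\nu^2-\nu+\beta_0(\nu)\right],\qquad\nu(b)=0,
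$$
towards decreasing $T$. Since $L\ge\log\rho$, the solution exists on $[a,b]$,
with $0\le\nu\le\bar\nu$. Define $h$ by $Th_T/h=\nu$ and $h(a)=1$. The identity
$T\nu_T=\nu-\nu^2-\beta$ shows that $\beta=\beta_0(\nu)$, so $h$ is admissible.
The last sum in (\ref{master}) is not positive, because $\nu\le\bar\nu$. Hence,
$$
\dot S\le-p\,\kappa\,\lambda(T)\,S .
$$
Besides, $1\le h\le\rho^{\bar\nu}$ and $\bar\nu(p-1)/p\le4$, so
$\rho^{-4}\|w\|_p\le S^{1/p}\le\|w\|_p$. This proves (\ref{lin}) for positive
$w(0)$ and, by continuity, for non-negative $w(0)$. In general, $|w(t)|$ is
bounded componentwise by the solution that starts at $|w(0)|$, because the
evolution matrix is non-negative.

The bound on $\mu$ follows by applying (\ref{lin}) to the solution
(\ref{Floq}). To obtain (\ref{nonlin}), note that the derivative of a solution
with respect to the position of its initial value on the segment solves
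Eq.~(\ref{var}), and integrate (\ref{lin}) over the segment.

Finally, $p=3/2$ and $\gamma=9/20$ give $\kappa=2/5$, $\bar\nu=36/5$ and
$$
L=\int_0^{5/2}\frac{11\,d\nu}{17\nu^2-38\nu+135/2}
+\int_{5/2}^{36/5}\frac{11\,d\nu}{17\nu^2-11\nu}
=0.507\ldots+0.205\ldots,
$$
which exceeds $\log2=0.693\ldots$, \qed

\medskip
Periodicity is not used in (\ref{lin}) or (\ref{nonlin}). Furthermore, the
hypotheses can be checked without integrating the equations. It is enough that
the cube contain the {\em cold} and {\em hot cases}, namely, the steady states
for the inputs $\inf_tq_i$ and $\sup_tq_i$. Indeed, the limit cycle lies
between them, as does every solution that starts between them. For the chain of
Sect.~\ref{chain} with $\rho\le2$, we obtain the rate
$\frac25\rho^{-3}N^{-2}$ on the whole cube, in place of $\rho^{-3N/2}$. Notice
also that $p=2$ gives $\kappa=\gamma$, so $\kappa$ can be taken arbitrarily
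close to one when $\rho$ is close enough to one.

\subsection{Arbitrary temperature ratios}

If $p$ is small, there is a weight that is admissible at all temperatures. Then
(\ref{master}) says that the exchanges between nodes {\em increase} $S$. As $S$
must nevertheless decay, the emission has to be appreciable. To state the
consequence, let
$$
\Gamma(T)=\frac{\sum_iR_iT_i^{7/2}}{\min_iC_iT_i^{1/2}}\,.
$$

\head{Theorem 3} For periodic inputs of any amplitude,
$$
\mu\ge\frac{4}{6^{10}}\,
\frac{\langle\lambda(T^*)\rangle^{10}}{\langle\Gamma(T^*)\rangle^{9}}\,.
$$

\head{Proof} Take $h=\sqrt T$, $p=1/10$ and $\gamma=1/50$. Then $\nu=1/2$ and
$\beta=\beta_0(1/2)=1/4$, so $h$ is admissible on every interval. In
(\ref{master}), $4\gamma/p=4/5$, and the coefficient in the last sum is
$1/2+16/5+4/9<24/5$. Use the solution (\ref{Floq}), divide by $S$, and average
over a period. The left side gives $\mu/9>0$, so
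$$
\langle\lambda\rangle\le6\,\langle E/S\rangle,\qquad
E=\sum_iR_iT_i^3\Psi_i\,.
$$
Let $U=\sum_iC_iw_i$, so that $\dot U=-4\sum_iR_iT_i^3w_i$. H\"older's
inequality and the subadditivity of $x^p$ give, respectively,
$$
E\le\left(-\dot U/4\right)^p\Big(\sum_iR_iT_i^{7/2}\Big)^{1-p},\qquad
S\ge U^p\left(\min_iC_iT_i^{1/2}\right)^{1-p}.
$$
Hence, $E/S\le[-\dot U/(4U)]^p\,\Gamma^{1-p}$. Since
$\langle-\dot U/U\rangle=\mu$, H\"older's inequality in time yields
$\langle\lambda\rangle\le6\,(\mu/4)^{1/10}\langle\Gamma\rangle^{9/10}$, \qed

\medskip
The constants in this bound are crude, and its interest lies in its dependence
on $N$. Suppose that a given spacecraft is divided into $N$ nodes of comparable
capacities, with temperatures in a fixed range and $\lambda$ bounded below.
Then $\Gamma=O(N)$, so the relaxation time grows at most polynomially with $N$.

\subsection{Fluid loops and the critical ratio}

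Many spacecraft also carry heat by pumping a fluid. This adds to $\Phi_i$ the
term
\begin{equation}\label{fluid}
\sum_jF_{ij}(T_i-T_j),\qquad F_{ij}\ge0,\qquad\sum_jF_{ij}=\sum_jF_{ji}\,,
\end{equation}
where $F_{ij}$ is the flow of heat capacity from node $j$ to node $i$, and the
last condition expresses the conservation of the fluid. Accordingly,
Eq.~(\ref{At}) gains the term $\sum_jF_{ji}(v_i-v_j)$. We keep the definition
(\ref{Ray}) of $\lambda$. In this class of models, $\rho_*$ is the exact
threshold.

\head{Theorem 4} Theorem~2 holds, with the same constants, in the presence of
fluid loops. For every $\rho>\rho_*$, there are models with fluid loops and
constant non-negative inputs whose steady temperatures lie in $[1,\rho]$ and
for which $\mu/\lambda$ is arbitrarily small.

\head{Proof} By the convexity of $\Psi$, the contribution of (\ref{fluid}) to
$\dot S$ is at most $\sum_{i,j}F_{ij}(\Psi_j-\Psi_i)=0$. This proves the first
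claim. For the second, we build a cascade of counterflow heat exchangers that
holds a perturbation away from the emitting nodes. We proceed in four steps.

\smallskip
{\em (i) A single exchanger.} Let $\varphi=\sqrt2\log\rho$. At $\rho=\rho_*$,
we have $\sqrt2\cot\varphi=-1/2$. Decreasing $\rho$ if necessary, we may
therefore assume that $\varphi<\pi$ and $-2<\sqrt2\cot\varphi<-1/2$. The
function $H(T)=T^2\sin(\sqrt2\log T)$ then has $H(1)=0$ and $H'>0$ on
$[1,\rho]$. Since $H''=3\sqrt2\cos(\sqrt2\log T)$,
\begin{equation}\label{I}
I:=\int_1^\rho\frac{HH''}{T^3}\,dT-\frac{H(\rho)H'(\rho)}{\rho^3}
=-\left(\tfrac12+\sqrt2\cot\varphi\right)\sin^2\varphi>0 .
\end{equation}
Let $\delta=(\rho-1)/n$, $\theta_j=1+j\delta$ and $H_j=H(\theta_j)$. Define
$$
f_j=\frac{H_{j+1}-H_j}\delta\,,\qquad
r_j=\frac{H_j}{\theta_{j+1}^4-\theta_j^4}\qquad(0\le j<n),
$$
together with $f_n=r_n=0$ and $e_j=f_j-f_{j-1}$ for $1\le j\le n$. Notice that
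$r_0=0$. Define also positive numbers $W_1,\ldots,W_n$ by
\begin{equation}\label{W}
\theta_1^3W_1=H_1,\qquad
4r_j\theta_{j+1}^3W_{j+1}=(f_j+4r_j\theta_j^3)\,W_j\qquad(1\le j<n).
\end{equation}
The ratio of consecutive values of $\theta_j^3W_j$ is
$1+\eta_j(H_{j+1}/H_j-1)$, where
$$
1\le\eta_j=\frac{\theta_{j+1}^4-\theta_j^4}{4\delta\,\theta_j^3}
\le(1+\delta)^3 .
$$
Using $1+x\le1+\eta x\le(1+x)^\eta$, valid for $x\ge0$ and $\eta\ge1$, we get
$$
1\le\theta_j^3W_j/H_j\le(H_n/H_1)^{(1+\delta)^3-1}.
$$
The right side tends to one as $n\to\infty$, because $H_1\sim\sqrt2\,\delta$.
In addition, $e_j=\delta H''(\theta_j)+O(\delta^2)$ for $j<n$, while
$e_n\to-H'(\rho)$. Therefore, $\sum_jW_je_j\to I$. We fix $n$ such that this
sum is positive. Next, we fix $\omega\in(0,1)$ so close to one that
$\sum_jW_j(\omega e_j^+-e_j^-)>0$. Finally, we choose $g>0$ such that
\begin{equation}\label{drift}
\sum_{j=1}^nW_jd_j=0,\qquad
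d_j=\frac{\omega e_j^+-e_j^-}{1-\omega}-(1-\omega)g .
\end{equation}

\smallskip
{\em (ii) The cascade.} Take nodes $(j,k)$, with $0\le j\le n$ and
$0\le k\le M+1$, of temperature $\theta_j$ and capacity $\omega^k$. The inner
nodes are those with $j\ge1$ and $1\le k\le M$. The links with at least one
inner end are the following:
\begin{itemize}
\item between $(j,k)$ and $(j+1,k)$, a radiative coupling $r_j\omega^k$ and a
flow $f_j\omega^k$ towards $(j+1,k)$;
\item between $(j,k-1)$ and $(j,k)$, a conductance $g\omega^k$ and a flow
$e_j\omega^k/(1-\omega)$ towards $(j,k)$, which is reversed if $e_j<0$.
\end{itemize}
At an inner node, the net outflow in the $j$ direction is $e_j\omega^k$, and it
equals the net inflow in the $k$ direction. The imbalances at the outer nodes
thus add up to zero, and we cancel them with flows among those nodes. We also
connect the outer nodes by conduction. These additions do not affect the inner
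blocks.

At an inner node with $j<n$, we have
$\Phi=\omega^k(f_{j-1}\delta+H_{j-1}-H_j)=0$. If $j=n$, the last term is
absent, and $\Phi>0$. Hence, the construction of Sect.~\ref{sharp} applies, and
it remains to estimate the lowest eigenvalues $\lambda_{\rm in}$ and
$\mu_{\rm in}$ of the inner blocks.

\smallskip
{\em (iii) The conductance model is fast.} Dropping the radiative links can
only lower $\lambda_{\rm in}$. What remains is a set of chains with
$c_+=g\omega$ and $c_-=g$, in the notation of Sect.~\ref{sharp}. Thus,
$\lambda_{\rm in}\ge g(1-\sqrt\omega)^2$ for every $M$.

\smallskip
{\em (iv) The actual model is slow.} At an inner node, the operator
${\cal L}=-C^{-1}A^t$ adds up the increments of a function towards the
neighboring nodes, multiplied by these rates:
\begin{align*}
j\to j+1:&\quad f_j+4r_j\theta_j^3, &
k\to k+1:&\quad \omega\left[g+e_j^+/(1-\omega)\right],\\
j\to j-1:&\quad 4r_{j-1}\theta_j^3, &
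k\to k-1:&\quad g+e_j^-/(1-\omega).
\end{align*}
In particular, ${\cal L}k=d_j$. The rates in the $j$ direction define an
irreducible generator on $\{1,\ldots,n\}$, whose left null vector is $W$, by
(\ref{W}). On account of (\ref{drift}), there is a vector $\chi_j$, independent
of $M$, such that ${\cal L}\chi=-d$. Then $Y=k+\chi_j-M/2$ satisfies
${\cal L}Y=0$.

Let $\ell=M/3$, $\psi=\ell^2-Y^2$ and $v=(\psi^+)^2$. For large $M$, $v$ is not
identically zero and vanishes at $k=0$ and $k=M+1$. The nodes with $j=0$ play
no role, since $r_0=0$. As ${\cal L}Y=0$, the quantity $-{\cal L}\psi$ is the
sum of the rates times the squared increments of $Y$. Hence,
${\cal L}\psi\ge-c$, with $c$ independent of $M$.

Where $\psi\le0$, we have ${\cal L}v\ge0$. Where $\psi>0$, an increment $x$ of
$\psi$ changes $v$ by at least $2\psi x+(x^+)^2$. If $|Y|<\ell/2$, then
$\psi>3\ell^2/4$, and
$$
{\cal L}v\ge-2c\,\psi\ge-\frac{8c}{3\ell^2}\,v .
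$$
If $\ell/2\le|Y|<\ell$, one of the steps in $k$ raises $\psi$ by
$2|Y|-1\ge\ell-1$, at a rate of at least $g\omega$. Therefore,
$$
{\cal L}v\ge-2c\,\psi+g\omega(\ell-1)^2\ge-\frac{c^2}{g\omega(\ell-1)^2}\,v .
$$
The test-vector rule, applied to the inner block, gives
$\mu_{\rm in}=O(M^{-2})$. Together with step (iii), this proves the theorem,
\qed

\section{Summary and discussion}

We have turned the local stability theorem of Ref.~\cite{Gaite} into a global
statement with a rate. Global convergence itself follows from the compartmental
structure of the equations. The new results are the estimates of the rate,
which rest on two inequalities for a single link and on the sign of the heat
inputs.

For constant inputs, the accuracy of the radiative-conductance model for the
slowest mode is now settled. The true relaxation time lies between $1/16$ and
$7/4$ times the time that it predicts, and no narrower interval is valid for
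all models. In design terms, a margin of 75\% on the predicted time constant is
always sufficient, even for a spacecraft with both cryogenic and hot parts.
This statement concerns the final rate of approach, as in (\ref{asym}), and
does not bound the duration of the initial nonlinear transient.

For variable inputs, Theorem~2 controls the transient as well. If the cold and
hot cases lie between 200~K and 400~K, for example, the solutions that start
between them approach one another at a rate of at least two fifths of that of
the model linearized at a uniform 200~K. Neither this fraction nor the
prefactor in (\ref{nonlin}) depends on the number of nodes, the orbital period
or the shape of the heat loads.

Above the temperature ratio $\rho_*$, no such fraction exists if fluid loops
are allowed, and Theorem~1 does not extend to those models either. Our
counterexample makes essential use of the fluid. For periodically driven models
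with conduction and radiation alone, and with ratios $\rho\ge\rho_*$, we have
proved only the polynomial bound of Theorem~3. Whether they admit a bound
independent of $N$ remains open.

\end{document}
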